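\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\journal{}

\begin{document}
\begin{frontmatter}
\title{Bounds independent of $N$ for random-phase $N$-solitons and $N$-breathers of the vector complex modified Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$-fold Darboux transformation of the vector complex modified Korteweg--de Vries equation yields globally bounded solutions, but the best bound valid for all parameters grows linearly with $N$. We prove that this growth is exceptional. Let the seed be zero or a plane wave, let the eigenvalues and the seed parameters have size at most $\varrho$, and let the phases be independent and uniform. Then at every point the amplitude exceeds $s\varrho$ with probability at most $Ce^{-cs}$. The constants are absolute: they do not depend on $N$, the number of components, the spacing of the eigenvalues, the positions or the polarizations. The result covers bright solitons, dark-bright solitons, breathers and their mixtures. The tail is Gaussian, and this order is optimal, when the spectral points lie on rational rays or the positions are randomized on the scale $\sqrt N/\varrho$. As consequences, random-phase gases of any density have smooth subsequential limits as $N\to\infty$, and a typical bright $N$-soliton with separated velocities has height $O(\log N)$ over the whole $(x,t)$-plane.
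\end{abstract}
\end{frontmatter}

\section{Introduction}

The complex modified Korteweg--de Vries equation
\begin{equation}
u_t+u_{xxx}+6|u|^2u_x=0
\end{equation}
follows the focusing nonlinear Schr\"odinger (NLS) equation in the Zakharov--Shabat hierarchy. Its $n$-component form is the vector complex modified KdV (vcmKdV) equation
\begin{equation}\label{eq}
q_t+q_{xxx}+3\,(q_xq^\dagger q+qq^\dagger q_x)=0,\qquad q(x,t)\in\C^n .
\end{equation}
For $n=3$, Liu, Zhang and Li \cite{LZL} wrote the $N$-fold Darboux transformation (DT) of \eqref{eq} in determinant form. They obtained from it globally bounded solitons, breathers, positons and rogue waves. The quantitative form of this boundedness is the elementary estimate
\begin{equation}\label{det}
|q_N|\le |q_0|+2\sum_{j=1}^N\im\zeta_j ,
\end{equation}
where $q_0$ is the seed and $\zeta_j$ are the eigenvalues. It is attained by a synchronized collision. Bertola and Tovbis \cite{BT} proved the analogous sharp bound for finite-gap NLS solutions, and solutions with amplitude of order $N$ are analysed in \cite{GGJ,GMM}.

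The right side of \eqref{det} is of order $N$ even when the eigenvalues stay in a fixed disc. This is unlike the KdV equation, whose reflectionless potentials are bounded in terms of the lowest eigenvalue alone. That bound gives the compactness on which the KdV limit $N\to\infty$ rests \cite{Lun,Mar}. In the focusing problem no such bound holds for all phases.

Dense soliton gases are usually modelled by $N$-solitons with independent uniform phases. Computations for the scalar NLS equation show moderate amplitudes, with statistics close to the Rayleigh law at high density \cite{GA,GAZ}, and the kurtosis has been studied by spectral kinetic theory \cite{CER}. The closest rigorous work that we know is by Girotti, Grava, McLaughlin and Najnudel \cite{GGMN}; see also \cite{BGO}. They prove a law of large numbers and a central limit theorem for random eigenvalues and $(x,t)$ in a compact set. Their norming constants are $N^{-1}$ times a smooth function of the eigenvalue, so the phases are coherent. We know of no earlier bound that is uniform in $N$ for independent phases and arbitrary positions, even for $n=1$ and $q_0=0$.

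In this paper we prove that, for independent uniform phases,
\begin{equation}\label{intro}
\sup_{x,t}\ \PP\big(|q_N(x,t)|>s\varrho\big)\le Ce^{-cs},
\end{equation}
where $\varrho$ bounds the eigenvalues and the seed parameters, and $C,c$ are absolute constants. This applies to the bright-bright-bright solitons, dark-bright-bright solitons and breathers of \cite{LZL}, for every $n$. Two ingredients are classical. One is the shift of a tau function by rational factors, due to Miwa \cite{Miwa}. The other is the convexity of the torus average of a plurisubharmonic function, familiar from the Ronkin function \cite{PR}. The new step combines them. A ring of $m$ Miwa shifts is a phase rotation up to an error exponentially small in $m$. It also converts the quantity controlling the amplitude into the logarithm of its own Laplacian. This gives an estimate that improves itself.

The paper is arranged as follows. Section~\ref{s2} recalls the DT, describes the solutions and states the main theorems. Section~\ref{s3} derives the determinant identities. Section~\ref{s4} proves \eqref{intro}, and Section~\ref{s5} proves the Gaussian bound and its optimality. Section~\ref{s6} treats global bounds and the limit $N\to\infty$. Section~\ref{s7} concludes.

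Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. The norm $|\cdot|$ is Euclidean, $\|\cdot\|$ is the operator norm, and $\C_+$ is the open upper half-plane. We write
\[
b_a(z)=\frac{z-a}{z-\bar a},\qquad G_a(z)=-\log|b_a(z)| .
\]
Then $G_{\bar a}=-G_a$, and $G_a=0$ for real $a$.

\section{Darboux transformation of the vcmKdV equation}\label{s2}

\subsection{$N$-fold Darboux transformation}

Equation \eqref{eq} is the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, where
\begin{gather*}
U=-\ii\zeta J+Q,\qquad J=\begin{pmatrix}1&0\\0&-I_n\end{pmatrix},\qquad Q=\begin{pmatrix}0&q^T\\-\bar q&0\end{pmatrix},\\
V=-4\ii\zeta^3J+4\zeta^2Q-2\ii\zeta(Q^2+Q_x)J-Q_{xx}+2Q^3+Q_xQ-QQ_x .
\end{gather*}
We have $U(\bar\zeta)^\dagger=-U(\zeta)$ and $V(\bar\zeta)^\dagger=-V(\zeta)$. The subscript $12$ denotes the upper right $1\times n$ block.

We use the one-fold DT in its standard form \cite{TU,LZL}. Let $\Pi$ be the orthogonal projector onto a nonzero solution at $\zeta_1\in\C_+$. Then $I-\Pi+b_{\zeta_1}(\zeta)\Pi$ maps solutions of the Lax pair of $q$ to solutions of the Lax pair of a new solution $\tilde q$ of \eqref{eq}, and $\tilde q^T=q^T+4(\im\zeta_1)\Pi_{12}$.

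Let $\zeta_j=\xi_j+\ii\eta_j\in\C_+$, $1\le j\le N$, be distinct, and let $\Psi_j\in\C^{n+1}$ be nonzero. Put $X=(\Psi_1,\dots,\Psi_N)$, $D=\diag(\zeta_j)$ and
\begin{equation}\label{M}
M_{jl}=\frac{\ii\,\Psi_j^\dagger\Psi_l}{\zeta_l-\bar\zeta_j},\qquad
T(\zeta)=I-\ii XM^{-1}(\zeta-D^\dagger)^{-1}X^\dagger,\qquad
q_N^T=q_0^T+2(XM^{-1}X^\dagger)_{12}.
\end{equation}
The matrix $M$ is the Gram matrix of the linearly independent functions $s\mapsto e^{\ii\zeta_js}\Psi_j$ in $L^2(0,\infty)$, so it is positive definite. The next proposition is known; compare \cite[Section 2]{LZL}.

\begin{prop}\label{DT}
For any ordering of the eigenvalues,
\begin{equation}\label{prod}
T=T[N]\cdots T[1],\qquad T[j]=I-\Pi_j+b_{\zeta_j}(\zeta)\Pi_j,\qquad q_N^T=q_0^T+4\sum_j\eta_j(\Pi_j)_{12},
\end{equation}
where $\Pi_j$ projects orthogonally onto $(T[j-1]\cdots T[1])(\zeta_j)\Psi_j$. Moreover $T(\bar z)^\dagger T(z)=I$ and
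\begin{equation}\label{ker}
\frac{\ii\,T(z')^\dagger T(z)}{z-\bar z'}=\frac{\ii I}{z-\bar z'}-\sum_{j,l}\frac{\ii\Psi_j}{\zeta_j-\bar z'}\,(M^{-1})_{jl}\,\frac{\ii\Psi_l^\dagger}{z-\bar\zeta_l}.
\end{equation}
If each $\Psi_j$ solves the Lax pair of $q_0$ at $\zeta_j$, then $q_N$ solves \eqref{eq} and $T$ intertwines the two Lax pairs.
\end{prop}

\begin{proof}
Each factor satisfies $T[j](\bar z)^\dagger T[j](z)=I$. It follows that the product, like $T$, has the form $I+\sum_j y_j\Psi_j^\dagger/(\zeta-\bar\zeta_j)$ and annihilates $\Psi_l$ at $\zeta_l$. Since $M$ is invertible, these conditions determine the columns $y_j$. The two matrices therefore agree, and their coefficients of $\zeta^{-1}$ give the formula for $q_N$. To obtain \eqref{ker}, multiply out and use $MD-D^\dagger M=\ii X^\dagger X$. The last assertion follows by iterating the one-fold DT.
\end{proof}

A rank-one orthogonal projector satisfies $|\Pi_{12}|\le\frac12$, which gives \eqref{det}. Equality holds at a point where $q_0=0$ and all $\Psi_j$ equal $(1,1,0,\dots,0)^T$.

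\subsection{Soliton and breather solutions with random phases}

Take the seed
\[
q_0=\mathbf A\,e^{\ii(kx+\omega t)},\qquad \mathbf A\in\C^n,\quad A=|\mathbf A|\ge0,\quad k\in\R,\quad \omega=k^3-6kA^2 .
\]
When $A=0$ the number $k$ is free. Define
\begin{equation}\label{Z}
Z(\lambda)=\lambda-\frac{A^2}{4\lambda}-\frac k2,\qquad
g(\lambda)=\begin{pmatrix}1\\ \bar q_0/(2\ii\lambda)\end{pmatrix},\qquad\text{so that}\qquad
g(\mu)^\dagger g(\lambda)=1+\frac{A^2}{4\bar\mu\lambda}=\frac{Z(\lambda)-\overline{Z(\mu)}}{\lambda-\bar\mu}.
\end{equation}
In particular $\im Z(\lambda)=|g(\lambda)|^2\im\lambda$. Substitution shows that $e^{\chi(\lambda)}g(\lambda)$ solves the Lax pair at $\zeta=Z(\lambda)$, where
\[
\chi(\lambda)=\ii(\zeta+k-2\lambda)x+\ii\Big[-4\zeta^3+2A^2(\zeta-k)-\frac{A^2}{2\lambda}(4\zeta^2-2k\zeta+k^2-2A^2)\Big]t .
\]
Another solution is $e^{\ii\zeta x+4\ii\zeta^3t}\binom{0}{\mathbf c}$ with $\mathbf A^T\mathbf c=0$. It is orthogonal to every $g(\lambda)$.

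For each $j$ choose one or two distinct roots $\lambda_\nu$, $\nu\in I_j$, of $Z(\lambda)=\zeta_j$. They lie in $\C_+$. The index sets $I_j$ are disjoint. We set
\begin{equation}\label{Psi}
\Psi_j=\sum_{\nu\in I_j}\alpha_\nu e^{\ii\theta_\nu}e^{\chi(\lambda_\nu)}g(\lambda_\nu)+e^{\ii\zeta_jx+4\ii\zeta_j^3t}\begin{pmatrix}0\\ \mathbf c_j\end{pmatrix},\qquad \alpha_\nu\ne0,\quad \mathbf A^T\mathbf c_j=0 .
\end{equation}
The case $A=0$ gives bright solitons. If $A>0$, one root together with $\mathbf c_j\neq0$ gives a dark-bright soliton. Two roots give a breather, which is accompanied by dark-bright solitons when $\mathbf c_j\ne0$. The type may vary with $j$.

\emph{The phases $\theta_\nu$ are independent and uniform on $[0,2\pi)$. All other parameters are arbitrary and fixed.} Let
\[
\varrho\ge A+|k|+\max_j|\zeta_j| .
\]

\begin{thm}\label{main}
For all $N$, $n$, all parameters in \eqref{Psi}, all $(x,t)$ and all $s>0$,
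\[
\PP\big(|q_N(x,t)|>s\varrho\big)\le Ce^{-cs}.
\]
More generally, $\PP\big(|\partial_x^lq_N(x,t)|>C_l(s\varrho)^{l+1}\big)\le Ce^{-cs}$, where $C_l$ depends only on $l$.
\end{thm}

\begin{thm}\label{gauss}
Assume one of the following.
\begin{enumerate}
\item[(a)] There is an integer $m\ge2$ such that every $\lambda_\nu^m$ is real. Put $\upsilon=m$.
\item[(b)] Each $\alpha_\nu$ is multiplied by $e^{-2d_\nu\im\lambda_\nu}$, where the $d_\nu$ are centred Gaussians of variance $\ell^2$, independent of each other and of the phases. Put $\upsilon=1+N/(\ell\varrho)^2$.
\end{enumerate}
Then for all $(x,t)$ and $s>0$,
\[
\PP\big(|q_N(x,t)|>s\varrho\big)\le Ce^{-cs^2/\upsilon}.
\]
\end{thm}

For bright solitons, case (a) with $m=2$ says that the eigenvalues lie on the vertical line $\re\zeta=-k/2$. In case (b), $d_\nu$ is a displacement of the soliton. A spread $\ell=\sqrt N/\varrho$ already gives $\upsilon=2$, and it is much smaller than the length, of order $N$, of a gas of finite density.

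By the scaling $q\mapsto\varrho^{-1}q(x/\varrho,t/\varrho^3)$, \emph{we assume from now on that $\varrho=1$.} If $|\lambda|>1$, then $|Z(\lambda)|>1-A-|k|\ge|\zeta_j|$. Hence all roots of $Z=\zeta_j$ and of $Z=\bar\zeta_j$ lie in the closed unit disc.

\section{Shifts of the Gram determinant}\label{s3}

\subsection{Determinant identities}

Fix $(x,t)$ and absorb the last exponential of \eqref{Psi} into $\mathbf c_j$. Write
\[
\Psi_j=\sum_{\nu\in I_j}e^{w_\nu}g(\lambda_\nu)+\binom0{\mathbf c_j}
\]
and treat $w=(w_\nu)$ as a complex variable. The summands are linearly independent when nonzero, so $\Psi_j\neq0$ for every $w$. By \eqref{Z},
\begin{equation}\label{Mw}
M_{jl}(w)=\sum_{\nu\in I_j,\ \nu'\in I_l}\frac{\ii\,e^{\bar w_\nu+w_{\nu'}}}{\lambda_{\nu'}-\bar\lambda_\nu}+\frac{\ii\,\mathbf c_j^\dagger\mathbf c_l}{\zeta_l-\bar\zeta_j}.
\end{equation}
Let $L(w)=\log\det M(w)$. The Gram determinant is the squared norm of an exterior product that is holomorphic in $w$ and never zero. Thus $L$ is smooth, plurisubharmonic and $2\pi\ii$-periodic in each $w_\nu$.

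For $|a|>1$ define
\[
f(a)=T(Z(a))g(a),\qquad P(a)=\frac{f(a)f(\bar a)^\dagger}{Z'(a)},\qquad
\Lambda(a;w)=\log\|P(a)\|^2=\log\frac{|f(a)|^2|f(\bar a)|^2}{|Z'(a)|^2}.
\]
The vector $f$ is holomorphic, and $f(\bar a)^\dagger f(a)=g(\bar a)^\dagger g(a)=Z'(a)\ne0$. Hence $P$ is a holomorphic rank-one idempotent. The function $\Lambda$ is smooth, subharmonic and nonnegative. It satisfies $\Lambda(\bar a)=\Lambda(a)$, and it vanishes on the real axis and at infinity. Therefore
\[
\Lambda^*(r)=\max_{|a|=r}\Lambda(a)=\max_{|a|\ge r}\Lambda(a),\qquad r>1 .
\]
We shall also use
\[
\gamma(a)=\log\frac{|g(a)|^4}{|Z'(a)|^2}\in\big[0,\,2\log\tfrac53\big].
\]
By \eqref{prod},
\begin{equation}\label{crude}
\Lambda(a;w)\le\gamma(a)+2\sum_j|G_{\zeta_j}(Z(a))|\qquad\text{for all }w .
\end{equation}

For non-real $a$ let $\beta_a=(\log b_a(\lambda_\nu))_\nu$ and $\mathbf G_a=(G_a(\lambda_\nu))_\nu$. Then $\re\beta_a=-\mathbf G_a$, and $\beta_{\bar a}=-\beta_a$ modulo periods. The Laplacian in $a$ is denoted by $\nabla^2$.

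\begin{prop}\label{shift}
Let $a,a'$ be non-real with $|a|,|a'|>1$. For every $w$:
\begin{enumerate}
\item[(i)] $\Lambda(a;w)=L(w+\beta_a)+L(w-\beta_a)-2L(w)+\gamma(a)$.
\item[(ii)] If $a'\ne a,\bar a$, then $|\Lambda(a;w+\beta_{a'})-\Lambda(a;w)|\le4|G_a(a')|+4$.
\item[(iii)] If $a\in\C_+$, then $e^{\Lambda(a;w+\beta_a)}\le1+3|a|^2\nabla^2\Lambda(a;w)$.
\end{enumerate}
\end{prop}

\begin{proof}
Border $M$ by the rows and columns that correspond to the additional data $(Z(a_i),g(a_i))$. We use either one point, or two distinct points of $\C_+$. The enlarged matrix again has the form \eqref{Mw}. We compute its determinant in two ways.

Eliminating the block $M$ leaves, by \eqref{ker}, the matrix with entries $\ii f(a_i)^\dagger f(a_j)/(Z(a_j)-\overline{Z(a_i)})$. Alternatively, eliminate the new rows one at a time, using
\[
\frac1{\lambda'-\bar\lambda}-\frac{a-\bar a}{(a-\bar\lambda)(\lambda'-\bar a)}=\frac{\overline{b_a(\lambda)}\,b_a(\lambda')}{\lambda'-\bar\lambda}.
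\]
This leaves $M(w+\sum_i\beta_{a_i})$. Therefore
\begin{equation}\label{border}
\det M\Big(w+\sum_i\beta_{a_i}\Big)\,\det\Big[\frac{\ii}{a_j-\bar a_i}\Big]=\det M(w)\,\det\Big[\frac{\ii f(a_i)^\dagger f(a_j)}{Z(a_j)-\overline{Z(a_i)}}\Big].
\end{equation}
Write $\Delta_aL(w)=L(w+\beta_a)-L(w)$. With one point, \eqref{border} gives $e^{\Delta_aL}=|f(a)|^2/|g(a)|^2$. Applying this at $a$ and at $\bar a$ proves (i).

With two points $a,a'\in\C_+$ it gives
\begin{equation}\label{two}
e^{\Delta_a\Delta_{a'}L}=\frac{\rho^2+(1-\rho^2)\sin^2\vartheta}{|b_a(a')|^2},\qquad
\rho=\big|b_{Z(a)}(Z(a'))\big|=|b_a(a')|\,\Big|\frac{1+A^2/(4aa')}{1+A^2/(4\bar aa')}\Big| ,
\end{equation}
where $\vartheta$ is the angle between the complex lines through $f(a)$ and $f(a')$. Since $\frac35|b_a(a')|\le\rho\le1$, we get
\[
-2\log\tfrac53\le\Delta_a\Delta_{a'}L\le2G_a(a').
\]
Also $\Delta_{\bar a}L(w)=-\Delta_aL(w-\beta_a)$. Hence $|\Delta_a\Delta_{a'}L|\le2|G_a(a')|+2$ for points in either half-plane. By (i), the difference in (ii) equals $\Delta_{a'}\Delta_aL+\Delta_{a'}\Delta_{\bar a}L$, and (ii) follows.

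Finally let $a'\to a$ in \eqref{two}. Then $\rho^2/|b_a(a')|^2\to e^{-\gamma(a)}$ and $\sin^2\vartheta/|a-a'|^2\to\frac14\nabla^2\log|f(a)|^2$. By (i), $\Lambda(a;w+\beta_a)=\Delta_a\Delta_aL(w)+\gamma(a)$. Thus
\[
e^{\Lambda(a;w+\beta_a)}=1+e^{\gamma(a)}(\im a)^2\,\nabla^2\log|f(a)|^2 .
\]
Here $e^\gamma<3$. Moreover $\Lambda-\log|f(a)|^2$ is subharmonic, since $\log|f(\bar a)|^2$ is subharmonic and $\log|Z'|^2$ is harmonic. This proves (iii).
\end{proof}

\subsection{Control of the solution}

\begin{prop}\label{K}
Let $K(x,t)=1+\Lambda^*(6)$. For all phases, $|\partial_x^lq_N|\le C_lK^{l+1}$. The function $1/K$ is Lipschitz on $\R^2$ with an absolute constant.
\end{prop}

\begin{proof}
On $\{a\in\C_+:|a|>6\}$ the maximum principle gives
\[
\Lambda(a)\le\frac2\pi\,\Lambda^*(6)\arg\frac{a-6}{a+6}\le\frac{12\,\Lambda^*(6)}{|a|}.
\]
By symmetry the last bound holds for all $|a|>6$.

For $|\zeta|>2$ the equation $Z(a)=\zeta$ has exactly one root with $|a|>1$, and this root satisfies $|a|\ge|\zeta|-\frac12$. So we can expand
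\[
P=E+\sum_{j\ge1}P_j\zeta^{-j},\qquad E=\diag(1,0,\dots,0).
\]
On $|\zeta|=13K$ we have $\Lambda\le1$. Cauchy's estimate gives $\|P_j\|\le2(13K)^j$.

The vector $\Phi(a)=e^{\chi(a)}f(a)$ solves the Lax pair of $q_N$. Since $\overline{\chi(\bar a)}=-\chi(a)$, we have $P=\Phi(a)\Phi(\bar a)^\dagger/Z'(a)$, and hence $P_x=[U,P]$. Comparing coefficients, with $Q$ built from $q_N$, we find
\[
Q=\ii\big[[J,P_1],E\big],\qquad \partial_xP_j=-\ii[J,P_{j+1}]+[Q,P_j].
\]
Induction on $l$ gives $\|\partial_x^lP_j\|\le C_{j,l}K^{j+l}$, and the first assertion follows.

Now let $|a|=6$. Then $|\partial_x\log|\Phi|^2|\le\|U+U^\dagger\|\le C$. The part of $V$ that does not contain $\zeta$ is anti-Hermitian, so
\[
\big|\partial_t\log|\Phi|^2\big|\le\|V+V^\dagger\|\le C(1+|q_N|^2+|\partial_xq_N|)\le CK^2 .
\]
Thus the gradient of $\Lambda(a)$ in $(x,t)$ is at most $CK^2$. The maximum $K$ is locally Lipschitz and obeys the same bound almost everywhere. Hence the gradient of $1/K$ is at most $C$.
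\end{proof}

\section{Exponential bound}\label{s4}

Keep $(x,t)$ fixed. Let $\E_y$ denote expectation over $w=y+\ii\theta$, where $y$ is real and $\theta$ is uniform on the torus. This law is unchanged by adding an imaginary vector to $w$. Put
\[
F(y)=\E_yL(w),\qquad B(r)=\sup_y\E_y\Lambda^*(r).
\]
The function $B$ is nonincreasing, and $B(2)<\infty$ by \eqref{crude}.

For real $h$, the function $s\mapsto L(w+sh)$ is subharmonic on $\C$, with mean $F(y+h\re s)$. Therefore $F$ is convex, and
\begin{equation}\label{lap}
\E_y\nabla_s^2L(w+sh)=\frac{d^2}{d\sigma^2}F(y+\sigma h),\qquad\sigma=\re s .
\end{equation}

\subsection{Small changes of the moduli}

Call a real vector $h$ \emph{$r$-admissible} if $h=\int\mathbf G_a\,d\mu(a)$ for a real measure $\mu$ of total variation at most $1$ on the circle $|a|=r$. Since $\mathbf G_{\bar a}=-\mathbf G_a$, such an $h$ lies in the closed convex hull of the vectors $\mathbf G_a$, $|a|=r$.

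\begin{prop}\label{robust}
Let $r\ge2$, let $h$ be $r$-admissible, and let $a$ be non-real with $|a|\ge r$. For all $y$ and all $\varepsilon>0$,
\[
\E_y|\Lambda(a;w+\varepsilon h)-\Lambda(a;w)|\le C\varepsilon B(r).
\]
\end{prop}

\begin{proof}
The expression $F(y+h)+F(y-h)-2F(y)$ is convex in $h$. At $h=\mathbf G_{a'}$ with $|a'|=r$ it is at most $B(r)$, by Proposition~\ref{shift}(i). So it is at most $B(r)$ for every admissible $h$. It equals
\[
\int_{-1}^1(1-|\sigma|)\frac{d^2}{d\sigma^2}F(y+\sigma h)\,d\sigma .
\]
Hence, for every $y$,
\begin{equation}\label{hess}
\int_{-1/2}^{1/2}\frac{d^2}{d\sigma^2}F(y+\sigma h)\,d\sigma\le2B(r).
\end{equation}

Let $u(s)=\Lambda(a;w+sh)$. Then $u\ge0$ and $\E_yu(s)\le B(r)$. By Proposition~\ref{shift}(i), $u$ is a constant plus a combination of three subharmonic functions with coefficients $1,1,-2$. Apply \eqref{lap} and \eqref{hess} at the base points $y-\mathbf G_a$, $y+\mathbf G_a$ and $y$. This gives a function $\kappa\ge0$ with
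\[
\E_y|\nabla^2_su(s)|\le\kappa(\re s),\qquad\int_{-1/2}^{1/2}\kappa(\sigma)\,d\sigma\le8B(r).
\]

Suppose that $\varepsilon\le\frac14$, and represent $u(\varepsilon)-u(0)$ by Green's formula in the disc $|s|<\frac12$. The Poisson kernels at $\varepsilon$ and $0$ differ by at most $C\varepsilon$. So the boundary term has expected modulus at most $C\varepsilon B(r)$.

The two Green functions differ by $\log|s/(s-\varepsilon)|+\log|1-4\varepsilon s|$. The second term is at most $4\varepsilon$ in modulus. The first has constant sign on each vertical line $\re s=\sigma$, and
\[
\int_\R\Big|\log\frac{|s|}{|s-\varepsilon|}\Big|\,d\im s=\pi\,\big||\sigma|-|\sigma-\varepsilon|\big|\le\pi\varepsilon .
\]
So the area term has expected modulus at most $C\varepsilon\int_{-1/2}^{1/2}\kappa\le C\varepsilon B(r)$.

The estimate holds for every $y$, so larger $\varepsilon$ follows by subdivision.
\end{proof}

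\subsection{Rings of shifts}

Let $a=|a|e^{\ii\varphi}$ with $|a|>1$. For $|\lambda|\le1$,
\begin{equation}\label{series}
G_a(\lambda)=2\sum_{l\ge1}\frac{\sin l\varphi}{l\,|a|^l}\im\lambda^l .
\end{equation}
For an integer $m\ge1$ let $a^{(l)}=ae^{2\pi\ii l/m}$, $0\le l<m$. Summing \eqref{series} over the ring gives
\begin{equation}\label{ring}
\sum_{l=0}^{m-1}G_{a^{(l)}}(\lambda)=2\sum_{p\ge1}\frac{\sin pm\varphi}{p\,|a|^{pm}}\im\lambda^{pm}.
\end{equation}
By \eqref{series}, for $r>1$,
\[
\im\lambda^l=\frac{lr^l}{2\pi}\int_0^{2\pi}G_{re^{\ii\psi}}(\lambda)\sin l\psi\,d\psi ,
\]
and the measure in this formula has total variation at most $lr^l$. Hence, if $|a|>r$,
\begin{equation}\label{eps}
\sum_{l=0}^{m-1}\mathbf G_{a^{(l)}}=\varepsilon h,\qquad h\ \text{is $r$-admissible},\qquad\varepsilon=\frac{2m}{(|a|/r)^m-1}.
\end{equation}

Suppose that $\sin m\varphi\ne0$. Then no $a^{(l)}$ is real or equal to $\bar a$. For $|a'|=|a|$ we have
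\[
|G_a(a')|\le\log\frac{2|a|}{|a'-a|}+\log\frac{2|a|}{|a'-\bar a|},
\]
and both terms are nonnegative. Also
\[
\prod_{l=1}^{m-1}|a^{(l)}-a|=m|a|^{m-1},\qquad\prod_{l=0}^{m-1}|a^{(l)}-\bar a|=2|a|^m|\sin m\varphi| .
\]
Since $8\log2+4<10$, it follows that
\begin{equation}\label{cost}
\sum_{l=1}^{m-1}\big(4|G_a(a^{(l)})|+4\big)\le10m+4\log\frac1{|\sin m\varphi|}.
\end{equation}

\begin{prop}\label{key}
There is an absolute constant $C_*$ such that, for $2\le r\le3$, $0<\delta\le1$, every integer $m\ge1$ and every $y$,
\begin{equation}\label{star}
\E_y\big(\Lambda^*(r+2\delta)-15m\big)_+\le C_*\delta^{-4}e^{-m\delta/8}\,(1+B(r)).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal A=\{a\in\C_+:r+\delta<|a|<r+3\delta\}$, and fix $a\in\mathcal A$ with $\sin m\varphi\ne0$. Take $\varepsilon$ and $h$ from \eqref{eps}. We have $|a|/r\ge e^{\delta/4}$, and $z/(e^z-1)\le e^{-z/2}$ for $z>0$. Therefore $\varepsilon\le8\delta^{-1}e^{-m\delta/8}$.

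Put
\[
w'=w+\sum_{l=0}^{m-1}\beta_{a^{(l)}},\qquad w''=w'+\varepsilon h .
\]
Then $\re w''=y$, so $w''$ has the same law as $w$. Proposition~\ref{robust}, at the base point $y-\varepsilon h$, gives
\[
\E_y|\Lambda(a;w'')-\Lambda(a;w')|\le C\varepsilon B(r).
\]
Remove the shifts with $l\ne0$ from $w'$ one at a time by Proposition~\ref{shift}(ii). Then apply Proposition~\ref{shift}(iii) and \eqref{cost}. We obtain
\[
\Lambda(a;w')\le\log\big(1+3|a|^2\nabla^2\Lambda(a;w)\big)+10m+4\log\frac1{|\sin m\varphi|}.
\]
For $z>0$ we have $(\log(1+z)-m)_+\le e^{-m}z$ and $(\log z-m)_+\le2e^{-m/2}z^{1/2}$. Since $|a|\le6$, these estimates combine to
\begin{equation}\label{point}
\E_y\big(\Lambda(a;w)-15m\big)_+\le Ce^{-m}\,\E_y\nabla^2\Lambda(a;w)+\frac{8e^{-m/2}}{|\sin m\varphi|^{1/2}}+C\varepsilon B(r).
\end{equation}

Choose a smooth cutoff $\psi\ge0$ that equals $1$ on $\mathcal A$, is supported in $r<|a|<r+4\delta$, and satisfies $|\nabla^2\psi|\le C\delta^{-2}$. As $\nabla^2\Lambda\ge0$,
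\begin{equation}\label{cut}
\int_{\mathcal A}\nabla^2\Lambda\le\int\Lambda\,\nabla^2\psi\le C\delta^{-2}\Lambda^*(r).
\end{equation}
The integral of $|\sin m\varphi|^{-1/2}$ over $\mathcal A$ is bounded uniformly in $m$. Integrating \eqref{point} thus gives
\[
\E_y\int_{\mathcal A}(\Lambda-15m)_+\le C\delta^{-2}e^{-m\delta/8}(1+B(r)).
\]
The function $(\Lambda-15m)_+$ is subharmonic and symmetric under conjugation. The mean value inequality on discs of radius $\delta$ centred on $|a|=r+2\delta$ now yields \eqref{star}.
\end{proof}

\subsection{Removal of the dependence on $N$}

\begin{proof}[Proof of Theorem~\ref{main}]
In \eqref{star} take the least $m\ge1$ with $C_*\delta^{-4}e^{-m\delta/8}\le\frac18$. Then $m\le C\delta^{-2}$. Taking the supremum over $y$ gives
\[
B(r+2\delta)\le C\delta^{-2}+\tfrac18B(r).
\]
Let $r_i=2+2^{-i}$. With $r=r_{i+1}$ and $\delta=2^{-i-2}$ this reads $B(r_i)\le C4^i+\frac18B(r_{i+1})$. Iterating,
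\[
B(3)\le2C+8^{-i}B(2)\qquad\text{for every }i .
\]
Since $B(2)$ is finite, $B(3)\le2C$. This bound does not involve $N$ or any other parameter.

Now use \eqref{star} with $r=3$ and $\delta=\frac12$. It gives $\PP(\Lambda^*(4)>15m+1)\le Ce^{-m/16}$ for every $m\ge1$. As $K\le1+\Lambda^*(4)$, we conclude that
\begin{equation}\label{tail}
\PP\big(K(x,t)>s\big)\le\PP\big(1+\Lambda^*(4)>s\big)\le Ce^{-cs}.
\end{equation}
Proposition~\ref{K} completes the proof.
\end{proof}

\section{Gaussian bound}\label{s5}

\subsection{Upper bound}

Under the hypotheses of Theorem~\ref{gauss}, Proposition~\ref{robust} can be replaced by an exact change of variables. This allows several independent rings to be used at once.

\begin{proof}[Proof of Theorem~\ref{gauss}]
In case (b) put $m=1$, so that $m\le\upsilon$ in both cases. The bound \eqref{tail} also holds in case (b), by conditioning on the $d_\nu$.

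Let $\mathcal A=\{a\in\C_+:5<|a|<7\}$. For an integer $p\ge1$ let $\langle\cdot\rangle$ denote the average over $(a_1,\dots,a_p)\in\mathcal A^p$, and let $\Lambda_{\rm av}$ be the average of $\Lambda$ over $\mathcal A$. The mean value inequality gives $\Lambda^*(6)\le C\Lambda_{\rm av}$. For almost every $(a_1,\dots,a_p)$ we may define
\[
\tilde w=w+\sum_{j=1}^p\sum_{l=0}^{m-1}\beta_{a_j^{(l)}},\qquad
\mathcal E=\sum_{i=1}^p\ \sum_{(j,l)\ne(i,0)}\big(4|G_{a_i}(a_j^{(l)})|+4\big),\qquad
\Xi(w)=\exp\Big(\sum_{i=1}^p\Lambda(a_i;w)-\mathcal E\Big).
\]
The terms of $\mathcal E$ with $j\ne i$ have bounded averages, because the logarithm is integrable. The terms with $j=i$ are controlled by \eqref{cost}. Hence $\langle\mathcal E\rangle\le Cmp^2$.

By Proposition~\ref{shift}(ii) and (iii),
\[
\Xi(\tilde w)\le\prod_{i=1}^p\big(1+3|a_i|^2\nabla^2\Lambda(a_i;w)\big).
\]
The average of this product factorizes. As in \eqref{cut}, $\int_{\mathcal A}\nabla^2\Lambda\le C\Lambda^*(4)$. So \eqref{tail} gives
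\begin{equation}\label{mom}
\langle\E\,\Xi(\tilde w)\rangle\le C^p\,\E(1+\Lambda^*(4))^p\le(Cp)^p .
\end{equation}

We claim that
\begin{equation}\label{CM}
\big(\E\,\Xi(w)^{1/2}\big)^2\le e^{\upsilon p^2}\,\E\,\Xi(\tilde w).
\end{equation}
In case (a) the right side of \eqref{ring} vanishes at every $\lambda_\nu$. Thus $\tilde w$ and $w$ have the same law, and \eqref{CM} follows from the Cauchy--Schwarz inequality.

In case (b), the passage from $w$ to $\tilde w$ rotates the phases and replaces $d_\nu$ by $d_\nu+u_\nu$, where $u_\nu=\sum_jG_{a_j}(\lambda_\nu)/(2\im\lambda_\nu)$. By \eqref{series} and $|\im\lambda_\nu^l|\le l\im\lambda_\nu$, we have $|u_\nu|\le p/4$. There are at most $2N$ indices $\nu$, so $|u|^2\le Np^2$. The Gaussian change of variables gives
\[
\E\,\Xi(w)^{1/2}=\E\Big[\Xi(\tilde w)^{1/2}\exp\Big(-\frac{u\cdot d}{\ell^2}-\frac{|u|^2}{2\ell^2}\Big)\Big].
\]
The exponential factor has second moment $e^{|u|^2/\ell^2}\le e^{\upsilon p^2}$. The Cauchy--Schwarz inequality again gives \eqref{CM}.

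By Jensen's inequality, $\langle\Xi(w)^{1/2}\rangle\ge\exp(\frac12p\Lambda_{\rm av}-Cmp^2)$. Together with \eqref{mom} and \eqref{CM}, this yields an absolute constant $C'$ with
\[
\E\,e^{p\Lambda_{\rm av}/2}\le e^{C'\upsilon p^2},\qquad p=1,2,\dots
\]
If $s\ge4C'\upsilon$, Markov's inequality with $p=\lfloor s/(4C'\upsilon)\rfloor$ gives $\PP(\Lambda_{\rm av}>s)\le e^{-s^2/(32C'\upsilon)}$. If $s<4C'\upsilon$, then \eqref{tail} already gives a bound $Ce^{-cs^2/\upsilon}$. Therefore
\begin{equation}\label{gtail}
\PP\big(K(x,t)>s\big)\le Ce^{-cs^2/\upsilon},
\end{equation}
and Proposition~\ref{K} finishes the proof.
\end{proof}

\subsection{Optimality}

Formula \eqref{M} for $q_N$ is unchanged when a vector $\Psi_j$ is rescaled. Put
\[
\eta_*=\min_j\eta_j,\qquad\Gamma=\sum_j2\eta_j\prod_{i\ne j}|b_{\zeta_i}(\zeta_j)|^{-2}.
\]

\begin{prop}\label{sens}
If unit vectors $\Psi_j$ are replaced by unit vectors $\Psi_j'$ with $|\Psi_j-\Psi_j'|\le\varepsilon$, then the value of $q_N$ in \eqref{M} changes by at most $4N^2\Gamma^2\varepsilon/\eta_*$.
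\end{prop}

\begin{proof}
Let $T^{(j)}$ be the Darboux matrix with the index $j$ omitted. By \eqref{ker} and the Schur complement formula,
\[
(M^{-1})_{jj}=\frac{2\eta_j}{|T^{(j)}(\zeta_j)\Psi_j|^2}.
\]
By \eqref{prod}, $|T^{(j)}(\zeta_j)\Psi_j|\ge\prod_{i\ne j}|b_{\zeta_i}(\zeta_j)|$. So $\|M^{-1}\|\le\operatorname{tr}M^{-1}\le\Gamma$, and the same holds for $M'$.

Also $\|X\|,\|X'\|\le\sqrt N$, $\|X-X'\|\le\sqrt N\varepsilon$ and $\|M-M'\|\le N\varepsilon/\eta_*$. Hence $q_N$ changes by at most $2(2N\Gamma+N^2\Gamma^2/\eta_*)\varepsilon$. It remains to note that $\Gamma\ge2\eta_*$.
\end{proof}

\begin{prop}\label{lower}
Let $A=k=0$, $\zeta_j=\ii(\frac12+\frac j{2N})$, $\alpha_j=1$ and $\mathbf c_j=(1,0,\dots,0)^T$. Then
\[
\PP\big(|q_N(0,0)|>N\big)\ge e^{-CN^2}.
\]
The same bound holds after the randomization (b) with $\ell=\sqrt N$. Thus the power $s^2$ in Theorem~\ref{gauss} cannot be increased in either case.
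\end{prop}

\begin{proof}
Here $|b_{\zeta_i}(\zeta_j)|\ge|i-j|/(4N)$. So
\[
\prod_{i\ne j}|b_{\zeta_i}(\zeta_j)|\ge\frac{(j-1)!\,(N-j)!}{(4N)^{N-1}}\ge(8e)^{-N},
\]
and $\Gamma\le e^{CN}$. When all phases vanish, $|q_N(0,0)|=2\sum_j\eta_j\ge N+1$. By Proposition~\ref{sens}, $|q_N(0,0)|>N$ whenever all the $\theta_j$, and in case (b) all the $d_j$, are within $e^{-CN}$ of zero, with $C$ large enough. This event has probability at least $e^{-CN^2}$, after enlarging $C$.
\end{proof}

\section{Global bounds and the limit $N\to\infty$}\label{s6}

We keep the normalization $\varrho=1$. For $Y\ge2$ let $S_Y=[-Y,Y]^2$. Since $1/K$ is Lipschitz, a point with $K>2s$, $s\ge1$, is the centre of a disc of radius $c/s$ on which $K>s$. A grid of at most $C(Ys)^2$ points meets every such disc centred in $S_Y$. Hence
\begin{equation}\label{box}
\PP\Big(\max_{S_Y}K>2s\Big)\le C(Ys)^2\sup_{x,t}\PP\big(K(x,t)>s\big).
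\end{equation}

\subsection{Soliton and breather gases}

\begin{cor}\label{gas}
For $Y\ge2$ and $s\ge0$,
\begin{equation}\label{logY}
\PP\Big(\max_{S_Y}|q_N|>C\log Y+s\Big)\le Ce^{-cs}.
\end{equation}
For fixed $n$, the laws of all the random solutions given by \eqref{Psi} with $\varrho=1$ form a tight family in $C^\infty(\R^2;\C^n)$. Every limit point is carried by global smooth solutions of \eqref{eq} that satisfy $|q(x,t)|=O(\log(2+|x|+|t|))$.
\end{cor}

\begin{proof}
Estimate \eqref{logY} follows from \eqref{tail}, \eqref{box} and Proposition~\ref{K}. That proposition and equation \eqref{eq} bound every mixed derivative of $q_N$ by a constant times a power of $K$. So \eqref{box} and the Arzel\`a--Ascoli theorem give tightness.

The set of solutions is closed in $C^\infty$, and the event in \eqref{logY} is open. Hence every limit law is carried by solutions and satisfies \eqref{logY}. The growth bound follows from the Borel--Cantelli lemma with $Y=2^i$ and $s=i$.
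\end{proof}

\subsection{Height of bright solitons on the whole plane}

Let $A=0$ and $\mathbf c_j\ne0$. Write $\Psi_j=\binom{\phi_j}{\psi_j}$ with $\phi_j\in\C$. Then
\begin{equation}\label{pos}
\frac{|\phi_j|}{|\psi_j|}=e^{2\eta_j(x-v_jt-x_j)},\qquad v_j=4\eta_j^2-12\xi_j^2,\qquad x_j=\frac1{2\eta_j}\log\frac{|\mathbf c_j|}{|\alpha_j|}.
\end{equation}

\begin{cor}\label{global}
Let $N\ge2$ and $\kappa>0$. Suppose that $\eta_j\ge N^{-\kappa}$, $|x_j|\le N^\kappa$ and $|v_i-v_j|\ge N^{-\kappa}$ for $i\ne j$. Then, with probability at least $1-1/N$,
\[
\sup_{(x,t)\in\R^2}|q_N(x,t)|\le C_\kappa\log N ,
\]
where $C_\kappa$ depends only on $\kappa$. Under hypothesis (a) of Theorem~\ref{gauss}, the bound $C_\kappa\sqrt{m\log N}$ holds with the same probability.
\end{cor}

\begin{proof}
The velocity is a Lipschitz function of $\zeta$ on the unit disc, with constant $24$. So $|b_{\zeta_i}(\zeta_j)|\ge N^{-\kappa}/48$, and $4N^2\Gamma^2/\eta_*\le e^{C'_\kappa N^2}$ for some $C_\kappa'$.

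Put $W=C'_\kappa N^{\kappa+2}$, and call $j$ \emph{active} at $(x,t)$ if $|x-v_jt-x_j|<W$. If $j$ is not active, then by \eqref{pos} the vector $\Psi_j/|\Psi_j|$ is within $2e^{-2C_\kappa'N^2}$ of a unit eigenvector of $J$. Replace each such vector by that eigenvector. By Proposition~\ref{sens}, $q_N$ changes by at most $2$.

Place the replaced indices first in \eqref{prod}. Their factors commute with $J$, by induction, and contribute nothing to $q_N$. Each remaining factor contributes at most $2\eta_j\le2$. Hence $|q_N|\le4$ wherever at most one index is active.

If two indices are active, then $|t|\le2(W+N^\kappa)N^\kappa$ and $|x|\le W+N^\kappa+12|t|$. So $(x,t)\in S_Y$ with $Y=C''_\kappa N^{2\kappa+2}$, and \eqref{logY} gives the first claim.

For the second claim we may assume that $m\le\log N$, since otherwise it follows from the first. Then use \eqref{gtail} in \eqref{box}.
\end{proof}

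There is also a consequence that holds for all phases.

\begin{cor}
Let $A=0$, and let $\mathbf c_1,\dots,\mathbf c_N\in\C^n$ be mutually orthogonal. Then $|q_N(x,t)|\le C\max_j|\zeta_j|$ for all parameters and all $(x,t)$.
\end{cor}

\begin{proof}
Take $k=0$ and $\varrho=\max_j|\zeta_j|$. Up to scalar factors, a change of the phases multiplies all the $\Psi_j$ by one matrix $\diag(1,\Omega)$ with $\Omega$ unitary. By \eqref{M}, $|q_N(x,t)|$ therefore does not depend on the phases. Apply Theorem~\ref{main} with an $s$ for which $Ce^{-cs}<1$.
\end{proof}

\section{Conclusions}\label{s7}

For the soliton and breather families of the vcmKdV equation, the bound \eqref{det} of order $N$ can be replaced, for independent uniform phases, by a bound of order one with an exponential tail. The constants are the same for every number of components and every choice of eigenvalues, positions and polarizations. They have not been optimized. Random eigenvalues, positions and polarizations are covered by conditioning, provided they are independent of the phases and respect the bound $\varrho$.

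The pointwise estimates use only the spatial half of the Lax pair, because time enters only through $w$, the $\mathbf c_j$ and the phase of the seed. Theorems~\ref{main} and~\ref{gauss} therefore hold equally for the focusing NLS and Manakov equations.

Positons and rogue waves arise when eigenvalues merge with synchronized phases, and no bound uniform in their order is possible. For instance, the equality case of \eqref{det} persists as the eigenvalues merge. A fixed number of further Darboux steps, degenerate or not, can still be added to the random solution, at the cost given by \eqref{det}.

Two questions remain open. For arbitrary eigenvalues and fixed positions we have proved only an exponential tail, while the lower bound in Proposition~\ref{lower} is Gaussian. Also, Corollary~\ref{gas} gives subsequential limits but does not identify them.

\end{document}
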